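\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\title[A Short Proof of a Diameter Bound]{A Short Proof of a Diameter Bound
for Finite Simple Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas and Yang proved that every connected Cayley graph of a finite simple
group of Lie type of rank $n$ over $\F_q$ has diameter at most
$q^{O(n(\log n+\log q)^3)}$. Halasi, Mar\'oti, Pyber and Qiao lowered the
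exponent to $O(n(\log n)^2)$. We give a short proof of both theorems from
textbook facts. It treats all classical groups in all characteristics by one
argument, and it does not use the covering theorem of Liebeck and Shalev.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Background}

Let $S$ be a symmetric generating set of a finite group $G$. The
\term{length} $\ell(g)$ of $g\in G$ is the least number of factors needed to
write $g$ as a product of elements of $S$. The largest length that occurs is
the diameter of the Cayley graph $\Gamma(G,S)$, and $\diam(G)$ denotes its
maximum over all $S$. For simple groups this number is expected to be very
small.

\begin{conj}[Babai, \cite{BS92}]
Every non-abelian finite simple group $G$ satisfies
$\diam(G)\leq(\log|G|)^{O(1)}$.
\end{conj}

Helfgott \cite{H08} settled the case of $\mathrm{PSL}_2(\F_p)$. Groups of Lie
type of bounded rank were then handled by Pyber and Szab\'o \cite{PS16} and by
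Breuillard, Green and Tao \cite{BGT11}. For alternating groups, Helfgott and
Seress \cite{HS14} obtained a bound quasipolynomial in $\log|G|$. For groups of
Lie type of unbounded rank, Biswas and Yang adapted a method of Babai and
Seress \cite{BS87,BS88} to prove the following.

\begin{thm}[Biswas and Yang, \cite{BY17}]
\label{Thm:BY}
A finite simple group $G$ of Lie type of rank $n$ over $\F_q$ satisfies
$\diam(G)\leq q^{O(n(\log n+\log q)^3)}$.
\end{thm}

Halasi, Mar\'oti, Pyber and Qiao \cite{HMPQ19} replaced the number theory in
that proof, kept the rest of its machinery, and reached $q^{O(n(\log n)^2)}$.
This is recorded in \cite{EMST26} as the best general bound known. The purpose
of this article is to give a much shorter proof of the following statement,
which contains both results.

\begin{thm}[Main Theorem]
\label{Thm:main}
A finite simple group $G$ of Lie type of rank $n$ over $\F_q$ satisfies
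$$\diam(G)\leq q^{O(n(\log n)^2/\log\log n)},$$
where the exponent is to be read as $O(1)$ if $n\leq 2$. In particular,
Theorem~\ref{Thm:BY} holds.
\end{thm}

The saving of $\log\log n$ is not new. It follows from
\cite[Proposition 2.2]{HMPQ19}, although the main theorem there is stated
without it. Our contribution is the simpler proof.

\subsection{Preliminaries}

All implied constants are absolute. In bounded rank we have
$\diam(G)\leq|G|\leq q^{O(1)}$, so we assume that the rank is large. The simple
group is then the central quotient of $\SL(V)$, $\mathrm{Sp}(V)$,
$\mathrm{SU}(V)$ or $\Omega(V)$, for a vector space $V$ over a finite field $F$.
We omit odd-dimensional orthogonal groups in characteristic $2$, since they are
isomorphic to symplectic groups.

Here $n\leq\dim V\leq 2n+2$ and $|F|\leq q^2$, so only the constants are
affected if we change notation. From now on $n=\dim V$, $q=|F|$, and $G$ is one
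of the four matrix groups above. We fix a symmetric generating set $S$ of $G$.
This loses nothing, because the full preimage of a generating set of $G/Z(G)$
generates $G$.

Let $B$ be the form on $V$. It is zero in the linear case, and otherwise it is
a non-degenerate alternating form, Hermitian form, or polar form of a quadratic
form $Q$. Outside the orthogonal case, put $Q(v)=B(v,v)$. An \term{isometry} is
an injective linear map preserving $B$ and $Q$. A subspace is \term{totally
singular} if $B$ and $Q$ vanish on it. In the linear case, therefore, every
subspace is totally singular.

Besides basic character theory, we use four standard facts. See
\cite[Chapter 2]{KL90} for the first two, \cite[Chapter I]{S73} for the third,
and \cite[Theorem 9]{HW} for the last.

\begin{enumerate}
\item[(F1)] $G$ is the derived subgroup of the isometry group of $V$, and every
proper normal subgroup of $G$ consists of scalars.
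\item[(F2)] (Witt) Every isometry between subspaces of $V$ extends to an
isometry of $V$.
\item[(F3)] (Chevalley--Warning) Over a finite field, $s$ quadratic forms in
more than $2s$ variables have a common zero other than $0$.
\item[(F4)] (Chebyshev) For $j\geq2$, the $j$-th prime is $O(j\log j)$.
\end{enumerate}

\subsection{Outline of the Proof}

\begin{de}
The \term{support} of $x\in G$ is $\nu(x)=\min_{\lambda\in F}\rank(x-\lambda)$.
It is zero exactly when $x$ is a scalar.
\end{de}

We look for a short non-scalar element of small support, starting from any
non-scalar generator.

\begin{enumerate}
\item On a small totally singular subspace, any map of determinant $1$ is
induced by a short element. See Section~\ref{sec:short}.
\item Every element $x$ of large support admits a large subspace $W$ such that
$W\cap xW=0$ and $W+xW$ is totally singular. See Section~\ref{sec:move}.
\item We can therefore prescribe the action on $W$ of a commutator of $x$ with
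a short element. For a suitable choice, a power of this commutator is non-scalar
and has at most half the support of $x$. See Section~\ref{sec:halve}.
\item Once the support is small, all conjugates of the element and of its powers
are short, and few of them are needed to write any element of $G$. See
Section~\ref{sec:conj}.
\end{enumerate}

\subsection{Relation to Earlier Proofs}

Alternating commutators with powers is an idea of Babai and Seress. The plan
above, with the counting arguments of Section~\ref{sec:short} and the count of
conjugates in Section~\ref{sec:conj}, is due to Biswas and Yang. The use of
irreducible blocks of prime dimension comes from \cite{HMPQ19}. No result of
these papers is assumed below. The proof becomes shorter in three ways.

First, the subspace $W$ was the hardest part. In \cite{BY17} it comes from
Lemma~5.3 for linear groups and from Lemmas~7.1--7.6 for the others, and
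\cite{HMPQ19} quotes these lemmas. They involve hyperbolic pairs, a case division
on the radical of the fixed space, and separate arguments for Hermitian forms
and for characteristic $2$. We impose the two conditions on $W$ one after the
other. Each then takes a single maximal choice, related to the greedy choices
in \cite[Lemmas 5.3 and 7.4]{BY17}, and (F3) covers all forms at once.

Second, the earlier constructions of $W$ require that $x$ have no eigenvalue in
$F$ other than $1$. This has to be arranged by an initial step and restored in
every round, which is the purpose of \cite[Claim 2.5]{HMPQ19}. Our construction
applies to every $x$, so all of this disappears.

Third, both earlier proofs end with the sharp covering theorem of Liebeck and
Shalev \cite{LS01}. A crude bound valid in every finite group is enough, and we
prove it in a few lines.

\section{Short Elements with Prescribed Restrictions}
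\label{sec:short}

This section contains the only two estimates on length that we need.

\begin{lem}
\label{Lem:short}
Let $g\in G$.
\begin{enumerate}
\item If $G$ acts on a set and the orbit of a point $\omega$ has at most $M$
elements, then $g\omega=h\omega$ for some $h\in G$ with $\ell(h)<M$.
\item Every power of $g$ has length at most $q^n\ell(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take a shortest path from $\omega$ to $g\omega$ in the Schreier graph
of the orbit. For (2), the powers of $g$ lie in the algebra $F[g]$, which has at
most $q^n$ elements by the Cayley--Hamilton theorem. So $g$ has order at most
$q^n$.
\end{proof}

\begin{cor}
\label{Cor:extend}
Let $X$ be a totally singular subspace of dimension $d\geq3$. Every element of
$\SL(X)$ is the restriction of some $h\in G$ with $\ell(h)<q^{nd}$.
\end{cor}
\begin{proof}
By (F2), every element of $\GL(X)$ extends to an isometry of $V$. Since $\SL(X)$
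is the derived subgroup of $\GL(X)$, its elements extend to elements of $G$ by
(F1). Now apply Lemma~\ref{Lem:short}(1) to the action on $V^d$, with $\omega$
a basis of $X$.
\end{proof}

\section{Moving a Totally Singular Subspace}
\label{sec:move}

Throughout this section, $x$ is an arbitrary element of $G$. The first lemma
ignores the form, and the second ignores the condition $W\cap xW=0$.

\begin{lem}
\label{Lem:disjoint}
There is a subspace $U$ with $U\cap xU=0$ and $\nu(x)\leq 3\dim U$.
\end{lem}
\begin{proof}
Take $U$ maximal subject to $U\cap xU=0$. Put $Y=U\oplus xU$ and write
$V=Y\oplus C$. Every $v\in C$ satisfies $xv\in Y+Fv$, since otherwise $v$ and
$xv$ would be independent modulo $Y$ and we could adjoin $v$ to $U$. So the map
$C\to C$ given by $x$ followed by projection along $Y$ sends each vector to a
multiple of itself. It is therefore a scalar $\lambda$. Thus
$(x-\lambda)C\subseteq Y$, and
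$$(x-\lambda)V\subseteq Y+xY=U+xU+x^2U.\qedhere$$
\end{proof}

\begin{lem}
\label{Lem:singular}
Every subspace $U$ contains a subspace $W$ such that $W+xW$ is totally singular
and $\dim U\leq 4\dim W+4$.
\end{lem}
\begin{proof}
Take $W\subseteq U$ maximal subject to $W+xW$ being totally singular. The space
$U\cap(W+xW+x^{-1}W)^\perp$ has dimension at least $\dim U-3\dim W$. So it
contains a subspace $D$ with $D\cap W=0$ and $\dim D\geq\dim U-4\dim W$.

Suppose that $\dim D\geq5$. Let $F_0$ be the subfield of index $e$ in $F$, where
$e=2$ in the unitary case and $e=1$ otherwise. For $v\in D$, the equations
$$Q(v)=0,\qquad B(v,xv)=0$$
amount to the vanishing of $2e$ quadratic forms in at least $5e$ variables over
$F_0$. By (F3) they have a solution $v\neq0$.

The vectors $v$ and $xv$ then span a totally singular subspace. We have
$v\perp W+xW$ by the choice of $D$. We also have $xv\perp W+xW$, because
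$v\perp x^{-1}W+W$. So we could adjoin $v$ to $W$, a contradiction. Hence
$\dim D\leq4$.
\end{proof}

\begin{cor}
\label{Cor:move}
Let $t$ be a positive integer with $\nu(x)\geq12t+12$. There is a subspace $W$
of dimension $t$ such that $W\cap xW=0$ and $W+xW$ is totally singular.
\end{cor}
\begin{proof}
Lemma~\ref{Lem:disjoint} gives $U$ of dimension at least $4t+4$. Inside it,
Lemma~\ref{Lem:singular} gives a subspace of dimension at least $t$. Any
$t$-dimensional subspace of the latter will do.
\end{proof}

\section{Commutators, Powers and Support Reduction}
\label{sec:halve}

In this section we halve the support of an element, and then iterate. Let $m$ be
the largest integer with $m!\leq n$. Let $P$ be the set of the first $4m$ primes,
and let $t$ be their sum.

A positive integer at most $n$ has at most $m$ distinct prime factors, since a
product of $m+1$ distinct primes is at least $(m+1)!$. Moreover $m!\leq n$ gives
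$m\log m=O(\log n)$ and $m=O(\log n/\log\log n)$. So (F4) yields
\begin{equation}
\label{eq:t}
t=O(m^2\log m)=O\big((\log n)^2/\log\log n\big).
\end{equation}

\begin{prop}
\label{Prop:halve}
Let $x\in G$ have support $k\geq12t+12$. Then there is a non-scalar $z\in G$ with
$$\nu(z)\leq k/2\qquad\text{and}\qquad\ell(z)\leq2q^n\big(\ell(x)+q^{2nt}\big).$$
\end{prop}
\begin{proof}
\term{The Commutator:}
Take $W$ from Corollary~\ref{Cor:move}, and identify it with
$\bigoplus_{p\in P}\F_{q^p}$ as a vector space over $F$. Let $a\in\GL(W)$ act on
the summand $\F_{q^p}$ as multiplication by an element $\zeta_p$ of order
$(q^p-1)/(q-1)$. Each $\zeta_p$ has norm $1$ over $F$, so $\det a=1$.

By Corollary~\ref{Cor:extend} applied to $W\oplus xW$, some $h\in G$ with
$\ell(h)<q^{2nt}$ acts as $a$ on $W$ and as the identity on $xW$. Put
$$y=x^{-1}h^{-1}xh.$$
For $w\in W$ we have $yw=x^{-1}h^{-1}(xaw)=aw$, so $y$ acts as $a$ on $W$.
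Choosing $\lambda$ with $\rank(x-\lambda)=k$, we also have
$$\rank(y-1)=\rank(xh-hx)=\rank\big((x-\lambda)h-h(x-\lambda)\big)\leq2k.$$

\term{The Power:}
We count eigenvalues in $\overline F$, with algebraic multiplicity. At most $2k$
eigenvalues of $y$ differ from $1$. Each has degree at most $n$ over $F$, and
this degree is divisible by at most $m$ of the $4m$ primes in $P$. Hence some
$p\in P$ divides the degrees of at most $k/2$ eigenvalues. Put
$$z=y^N,\qquad N=q^n\cdot\lcm\{q^d-1:\ 1\leq d\leq n,\ p\nmid d\}.$$

The $q^n$-th power of a Jordan block of size at most $n$ is scalar, so $z$ is
diagonalizable over $\overline F$. Every eigenvalue $\alpha$ of $y$ whose degree
is not divisible by $p$ satisfies $\alpha^N=1$. Therefore $\rank(z-1)\leq k/2$.

On the other hand, $\gcd(q^p-1,q^d-1)=q-1$ whenever $p\nmid d$. Since gcd
distributes over lcm, it follows that $\gcd(q^p-1,N)=q-1$. The order of $\zeta_p$
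divides $q^p-1$ and exceeds $q-1$, so $\zeta_p^N\neq1$. Thus $z$ acts
non-trivially on $W$.

We have shown that $0<\rank(z-1)\leq k/2<n$. So $z$ is non-scalar and
$\nu(z)\leq k/2$. Finally, $\ell(y)\leq2\ell(x)+2q^{2nt}$, and
Lemma~\ref{Lem:short}(2) gives the bound on $\ell(z)$.
\end{proof}

\begin{cor}
\label{Cor:small}
There is a non-scalar $x\in G$ with $\nu(x)<12t+12$ and
$\ell(x)\leq q^{2nt+1+2n\log_2n}$.
\end{cor}
\begin{proof}
Start from a non-scalar element of $S$, and apply Proposition~\ref{Prop:halve}
for as long as the support is at least $12t+12$. This takes at most $\log_2n$
rounds. The quantity $\ell(x)+q^{2nt}$ is initially at most $q^{2nt+1}$, and each
round multiplies it by at most $3q^n\leq q^{2n}$.
\end{proof}

\section{Covering the Group by Conjugates}
\label{sec:conj}

It remains to pass from one element of small support to the whole group. The next
lemma combines two familiar devices: bounding fixed spaces by generating with few
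conjugates, as in \cite{GS03}, and the character formula for a random walk, as in
\cite{DS81}. Sharper statements are known for simple groups \cite{LS01,LNS12},
but we do not need them.

\begin{lem}
\label{Lem:cover}
Let $K$ be a non-trivial finite group generated by the conjugates of a subgroup
$H$, and put $s=\lceil\log_2|K|\rceil$. Then every element of $K$ is a product of
$s^2$ elements, each lying in a conjugate of $H$.
\end{lem}
\begin{proof}
At most $s$ conjugates of $H$ suffice to generate $K$, since a proper subgroup at
least doubles in order when we adjoin a conjugate that it does not contain.

Let $\mu$ be the distribution of $ghg^{-1}$, for independent uniform $g\in K$ and
$h\in H$. Let $\rho$ be an irreducible complex representation of $K$ with
character $\chi$. As $\mu$ is a class function, $\sum_u\mu(u)\rho(u)$ is a scalar
$c_\chi$. Taking traces shows that $c_\chi\chi(1)=|H|^{-1}\sum_{h\in H}\chi(h)$,
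which is the dimension of the fixed space of $H$.

If $\chi\neq1$, the fixed spaces of our generating conjugates intersect in $0$.
Each has codimension $(1-c_\chi)\chi(1)$, so $s(1-c_\chi)\geq1$. Hence
$0\leq c_\chi\leq1-1/s$, and $c_\chi^{s^2}\leq e^{-s}\leq1/|K|$. By Fourier
inversion, the $s^2$-fold convolution of $\mu$ satisfies, for every $u\in K$,
$$|K|\,\mu^{*s^2}(u)=\sum_\chi\chi(1)\overline{\chi(u)}\,c_\chi^{s^2}
\geq1-\frac1{|K|}\sum_{\chi\neq1}\chi(1)^2=\frac1{|K|}>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $x$ from Corollary~\ref{Cor:small}, and write $k=\nu(x)=\rank(x-\lambda)$.
Every conjugate of $x$ has the form $\lambda+RR'$, where $R$ is an $n\times k$
matrix and $R'$ is a $k\times n$ matrix. So $x$ has at most $q^{2nk}$ conjugates.
By Lemma~\ref{Lem:short}(1), each of them equals $hxh^{-1}$ for some $h$ with
$\ell(h)<q^{2nk}$. By Lemma~\ref{Lem:short}(2), every element of every conjugate
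of $\langle x\rangle$ then has length at most $q^n\ell(x)+2q^{2nk}$.

These conjugates generate $G$ by (F1). Since $|G|\leq q^{n^2}$,
Lemma~\ref{Lem:cover} shows that every element of $G$ has length at most
$$\lceil n^2\log_2q\rceil^2\big(q^n\ell(x)+2q^{2nk}\big)\leq q^{O(n(t+\log n))}.$$
The theorem now follows from \eqref{eq:t}.
\end{proof}

\begin{thebibliography}{HMPQ19}

\bibitem[BS87]{BS87} L. Babai and \'A. Seress, \emph{On the degree of
transitivity of permutation groups: a short proof}, J. Combin. Theory Ser. A
\textbf{45} (1987), 310--315.

\bibitem[BS88]{BS88} L. Babai and \'A. Seress, \emph{On the diameter of Cayley
graphs of the symmetric group}, J. Combin. Theory Ser. A \textbf{49} (1988),
175--179.

\bibitem[BS92]{BS92} L. Babai and \'A. Seress, \emph{On the diameter of
permutation groups}, European J. Combin. \textbf{13} (1992), 231--243.

\bibitem[BY17]{BY17} A. Biswas and Y. Yang, \emph{A diameter bound for finite
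simple groups of large rank}, J. London Math. Soc. (2) \textbf{95} (2017),
455--474; arXiv:1511.08535.

\bibitem[BGT11]{BGT11} E. Breuillard, B. Green and T. Tao, \emph{Approximate
subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011), 774--819.

\bibitem[DS81]{DS81} P. Diaconis and M. Shahshahani, \emph{Generating a random
permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57}
(1981), 159--179.

\bibitem[EMST26]{EMST26} S. Eberhard, E. Maini, L. Sabatini and G. Tracey,
\emph{Diameter bounds for arbitrary finite groups and applications}, preprint
(2026), arXiv:2604.15303.

\bibitem[GS03]{GS03} R. M. Guralnick and J. Saxl, \emph{Generation of finite
almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

\bibitem[HMPQ19]{HMPQ19} Z. Halasi, A. Mar\'oti, L. Pyber and Y. Qiao, \emph{An
improved diameter bound for finite simple groups of Lie type}, Bull. London Math.
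Soc. \textbf{51} (2019), 645--657; arXiv:1812.04566.

\bibitem[HW79]{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the
Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[H08]{H08} H. A. Helfgott, \emph{Growth and generation in
$\SL_2(\mathbb{Z}/p\mathbb{Z})$}, Ann. of Math. (2) \textbf{167} (2008),
601--623.

\bibitem[HS14]{HS14} H. A. Helfgott and \'A. Seress, \emph{On the diameter of
permutation groups}, Ann. of Math. (2) \textbf{179} (2014), 611--658.

\bibitem[KL90]{KL90} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of
the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LNS12]{LNS12} M. W. Liebeck, N. Nikolov and A. Shalev, \emph{Product
decompositions in finite simple groups}, Bull. London Math. Soc. \textbf{44}
(2012), 469--472; arXiv:1107.1528.

\bibitem[LS01]{LS01} M. W. Liebeck and A. Shalev, \emph{Diameters of finite
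simple groups: sharp bounds and applications}, Ann. of Math. (2) \textbf{154}
(2001), 383--406.

\bibitem[PS16]{PS16} L. Pyber and E. Szab\'o, \emph{Growth in finite simple
groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016), 95--146.

\bibitem[S73]{S73} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\end{thebibliography}

\end{document}
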